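\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,palatino}
\usepackage{hyperref}

\newcommand{\defterm}[1]{\textbf{#1}}
\newcommand{\csf}[1]{\mathbf{X}_{#1}}
\newcommand{\gdp}[1]{\mathbf{G}_{#1}}
\newcommand{\pal}[1]{\mathbf{P}_{#1}}
\newcommand{\Qq}{\mathbb{Q}}
\DeclareMathOperator{\Ph}{Ph}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Chromatic symmetric functions and two-palette colorings of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Crew conjectured that the generalized degree polynomial of a tree can be computed from its chromatic symmetric function.
Aliste-Prieto, Martin, Wagner and Zamora proved this, and Liu and Tang later found a Hopf-algebraic proof.
Both arguments rest on Stanley's signed power-sum expansion.
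We prove the theorem directly from the definition, by counting proper colorings whose colors come from two palettes.
The same count yields the known integer matrix relating the two invariants, and shows that the generalized degree polynomial records exactly the values of the chromatic symmetric function at points whose nonzero coordinates take at most two values.
\end{abstract}

\maketitle

\section{Introduction}

The \defterm{chromatic symmetric function} (CSF) $\csf{G}$ is a generating function for the proper colorings of a graph $G$ that keeps track of how often each color is used.
When Stanley defined it \cite{Stanley}, he asked whether two non-isomorphic trees can have the same CSF.
No such pair exists on 29 or fewer vertices \cite{HeilJi}.

One way to study Stanley's question is to find out which other invariants of a tree $T$ can be read from $\csf{T}$.
Martin, Morin and Wagner \cite{MMW} showed that the subtree polynomial, and with it the degree sequence, is among them.
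Crew \cite{Crew-thesis,Crew-note} proposed a larger target, now packaged as the \defterm{generalized degree polynomial} (GDP) $\gdp{T}$, which sorts the vertex subsets of $T$ by their sizes and their numbers of internal and boundary edges.
Wang, Yu and Zhang \cite{WYZ} recovered from $\csf{T}$ the part of $\gdp{T}$ that comes from connected subsets.
Aliste-Prieto, Martin, Wagner and Zamora \cite[\S3]{AMWZ} then proved Crew's conjecture in full, in the strong form that $\gdp{T}$ depends linearly on $\csf{T}$.

The proof in \cite{AMWZ} writes down a matrix of sums of products of binomial coefficients.
It verifies that matrix by inserting Stanley's expansion of $\csf{T}$ as a signed sum of power sums over edge sets, and then canceling terms.
The shortest proof we know in the literature is that of Liu and Tang \cite[\S2]{LT}.
They use the same expansion and a binomial summation to compute certain characters of the Hopf algebra of symmetric functions on forests, and then convolve two of these characters.

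Our results are as follows.

First, we give a proof of the theorem of \cite{AMWZ} that needs only the definition of $\csf{T}$, the number of proper colorings of a forest, and Lagrange interpolation (Theorem~\ref{thm:main}).
It uses no power sums, no inclusion-exclusion and no Hopf algebra.
Its content is the identity
\[
\csf{T}\Bigl(\underbrace{\frac xr,\dots,\frac xr}_{r},\underbrace{\frac1s,\dots,\frac1s}_{s},0,0,\dots\Bigr)
=\sum_{A\subseteq V(T)}x^{|A|}\Bigl(1-\frac1r\Bigr)^{e(A)}\Bigl(1-\frac1s\Bigr)^{e(\bar A)},
\]
where $e(A)$ and $e(\bar A)$ count the edges inside $A$ and inside its complement.

Second, we derive the integer matrix of \cite{AMWZ} from this identity, still without Stanley's expansion (Corollary~\ref{cor:matrix}).

Third, reading the identity from right to left tells us precisely which part of the CSF the GDP retains (Corollary~\ref{cor:converse}).

The ingredients have a history.
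Splitting the colors into two palettes is the usual proof of Tutte's convolution identity for the chromatic polynomial \cite{Tutte}.
Colorings in which one palette carries a weight were studied by Shrock and Xu \cite{SX1,SX2}.
The linear map that we obtain is, up to a change of variables, the one in \cite{AMWZ} and \cite{LT}.
Our contribution is to observe that this map interpolates actual evaluations of $\csf{T}$, at points where the value can be found by counting.
Section~\ref{sec:compare} makes the comparison precise.

\section{Background}\label{sec:background}

Graphs are finite and simple.
For a graph with vertex set $V$ and for $A\subseteq V$, we write $\bar A=V\setminus A$.
We use the convention $0^0=1$.
The $\Qq$-vector space of homogeneous symmetric functions of degree $n$ in $x_1,x_2,\dots$ is denoted $\Lambda_n$.

\subsection{The chromatic symmetric function}

A map $\kappa\colon V\to\{1,2,\dots\}$ is a \defterm{proper coloring} of $G=(V,E)$ if adjacent vertices receive different values.
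The CSF of $G$ is
\[
\csf{G}=\sum_{\kappa\text{ proper}}\ \prod_{i\in V}x_{\kappa(i)}\ \in\Lambda_{|V|}.
\]

\subsection{The generalized degree polynomial}

Let $T=(V,E)$ be a tree on $n$ vertices.
For $A\subseteq V$, let $T|_A$ be the forest induced on $A$, let $e(A)$ be its number of edges, and let $d(A)$ be the number of edges joining $A$ to $\bar A$.
The GDP of $T$ is
\[
\gdp{T}(x,y,z)=\sum_{A\subseteq V}x^{|A|}y^{d(A)}z^{e(A)}=\sum_{a,b,c}g_T(a,b,c)\,x^ay^bz^c.
\]
Since $e(A)+d(A)+e(\bar A)=n-1$, we may record $e(\bar A)$ in place of $d(A)$.
The same coefficients therefore appear in
\begin{equation}\label{eq:P}
\pal{T}(x,u,v):=\sum_{A\subseteq V}x^{|A|}u^{e(A)}v^{e(\bar A)}=\sum_{a,b,c}g_T(a,b,c)\,x^au^cv^{n-1-b-c}.
\end{equation}

\section{The chromatic symmetric function interpolates to the generalized degree polynomial}\label{sec:main}

For $f\in\Lambda_n$ and positive integers $r,s$, let $f[r,s]\in\Qq[x]$ be the result of setting the first $r$ variables of $f$ to $x/r$, the next $s$ to $1/s$, and all others to $0$.
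The map $f\mapsto f[r,s]$ is linear.

\begin{theorem}\label{thm:main}
For each $n$ there is a linear map $\Lambda_n\to\Qq[x,y,z]$ that sends $\csf{T}$ to $\gdp{T}$ for every tree $T$ on $n$ vertices.
\end{theorem}

\begin{proof}
A forest with $m$ vertices and $e$ edges has $r^{m-e}(r-1)^e=r^m(1-1/r)^e$ proper colorings from a palette of $r$ colors.
Indeed, working outward from a root in each component, there are $r$ choices at each of the $m-e$ roots and $r-1$ choices at every other vertex.

Now take two disjoint palettes, with $r$ colors of weight $x/r$ and $s$ colors of weight $1/s$.
By definition, $\csf{T}[r,s]$ is the total weight of the proper colorings of $T$ from these palettes.
Such a coloring consists of a set $A\subseteq V$, a proper coloring of $T|_A$ from the first palette, and a proper coloring of $T|_{\bar A}$ from the second; the edges between $A$ and $\bar A$ impose no condition.
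Hence
\begin{equation}\label{eq:key}
\csf{T}[r,s]
=\sum_{A\subseteq V}\Bigl(\frac xr\Bigr)^{|A|}r^{|A|}\Bigl(1-\frac1r\Bigr)^{e(A)}\cdot\Bigl(\frac1s\Bigr)^{|\bar A|}s^{|\bar A|}\Bigl(1-\frac1s\Bigr)^{e(\bar A)}
=\pal{T}\Bigl(x,\,1-\frac1r,\,1-\frac1s\Bigr).
\end{equation}

The polynomial $\pal{T}$ has degree less than $n$ in each of $u$ and $v$.
So if $L_1,\dots,L_n$ are the Lagrange basis polynomials for the $n$ distinct nodes $1-1/r$, $1\leq r\leq n$, then
\[
\pal{T}(x,u,v)=\sum_{r,s=1}^n\csf{T}[r,s]\,L_r(u)L_s(v).
\]
The right-hand side is a linear function of $\csf{T}$ that depends only on $n$, and by \eqref{eq:P} its coefficients are those of $\gdp{T}$.
\end{proof}

\begin{example}
Let $T$ be the path with edges $12,23,34$.
In terms of monomial symmetric functions, $\csf{T}=24m_{1111}+6m_{211}+2m_{22}$.
Two vertices span at most one edge, so the coefficient of $x^2$ in $\pal{T}$ has degree at most one in each of $u$ and $v$, and four evaluations determine it:
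\[
\begin{array}{c|cccc}
(r,s) & (1,1) & (2,1) & (1,2) & (2,2)\\
(u,v) & (0,0) & (1/2,0) & (0,1/2) & (1/2,1/2)\\ \hline
\text{coefficient of $x^2$ in $\csf{T}[r,s]$} & 2 & 5/2 & 5/2 & 7/2
\end{array}
\]
Interpolation gives $2+u+v+2uv$.
The four terms come from $A=13,24$; from $A=23$; from $A=14$; and from $A=12,34$, respectively.
\end{example}

To compare with \cite{AMWZ}, we express the map in the power-sum basis $\{p_\lambda\colon\lambda\vdash n\}$ of $\Lambda_n$, where $p_k=\sum_i x_i^k$ and $p_\lambda=\prod_ip_{\lambda_i}$.
Write $\ell(\lambda)$ for the number of parts of $\lambda$, and $\binom{\lambda}{\mu}$ for the number of sets of positions in $\lambda$ whose parts form the partition $\mu$.

\begin{corollary}\label{cor:matrix}
Let $T$ be a tree on $n$ vertices, and write $\csf{T}=\sum_{\lambda\vdash n}c_\lambda(T)p_\lambda$.
Then
\begin{equation}\label{eq:product}
\pal{T}(x,u,v)=\sum_{\lambda\vdash n}c_\lambda(T)\prod_{i=1}^{\ell(\lambda)}\Bigl(x^{\lambda_i}(1-u)^{\lambda_i-1}+(1-v)^{\lambda_i-1}\Bigr).
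\end{equation}
Consequently $g_T(a,b,c)=\sum_{\lambda\vdash n}c_\lambda(T)\,\omega(\lambda,a,b,c)$, where $\omega(\lambda,a,b,c)$ is the integer
\[
(-1)^{n-b-1}\sum_{\mu\vdash a}\binom{\lambda}{\mu}\binom{a-\ell(\mu)}{c}\binom{n-a-\ell(\lambda)+\ell(\mu)}{n-1-b-c}.
\]
\end{corollary}

\begin{proof}
If $u=1-1/r$ and $v=1-1/s$, then
\[
p_k[r,s]=r(x/r)^k+s(1/s)^k=x^k(1-u)^{k-1}+(1-v)^{k-1}.
\]
By \eqref{eq:key}, the two sides of \eqref{eq:product} agree whenever $u,v\in\{0,\frac12,\frac23,\dots\}$, so they are equal as polynomials.
The product in \eqref{eq:product} expands as
\[
\sum_\mu\binom{\lambda}{\mu}x^{|\mu|}(1-u)^{|\mu|-\ell(\mu)}(1-v)^{n-|\mu|-\ell(\lambda)+\ell(\mu)},
\]
where $\mu$ lists the parts for which the first summand is chosen.
Its coefficient of $x^au^cv^{n-1-b-c}$ is $\omega(\lambda,a,b,c)$.
\end{proof}

This is the formula proved in \cite[\S3]{AMWZ}.
We did not need to know anything about the numbers $c_\lambda(T)$ to obtain it.

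\section{Further remarks}

\subsection{Comparison with earlier proofs}\label{sec:compare}

Liu and Tang \cite[\S2]{LT} define an algebra map $\varphi_{t,u}$ by $p_k\mapsto t^k(1-u)^{k-1}$.
They use Stanley's expansion to show that $\varphi_{t,u}(\csf{F})=t^{|V(F)|}u^{|E(F)|}$ for each forest $F$, and then apply the formula for the coproduct of $\csf{F}$ to a convolution of two such maps.
The product formula \eqref{eq:product} is theirs, up to a change of variables.
When $u=1-1/r$, the map $\varphi_{t,u}$ is evaluation at $r$ copies of $t/r$.
At these values their computation of $\varphi_{t,u}(\csf{F})$ reduces to the first sentence of the proof of Theorem~\ref{thm:main}, and convolution reduces to putting two palettes side by side.
Since these values suffice, the power-sum expansion and the Hopf structure can both be dropped.

\subsection{What the GDP remembers}

The \defterm{weighted-set chromatic polynomial} $\Ph(G,q,r,w)$ of Shrock and Xu \cite{SX1} counts proper $q$-colorings of $G$ in which $r$ specified colors have weight $w$ and the others have weight $1$.
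They noted that in their Potts model on a forest, the number of specified colors can be scaled away by rescaling the total number of colors and the edge weight \cite[eqn.~(2.30)]{SX2}.
The normalization in \eqref{eq:key} exploits the same feature of forests.

\begin{corollary}\label{cor:converse}
For trees $T$ and $T'$ on $n$ vertices, the following are equivalent:
\begin{enumerate}
\item $\gdp{T}=\gdp{T'}$;
\item $\csf{T}$ and $\csf{T'}$ agree at every finitely supported complex point whose nonzero coordinates take at most two values;
\item $\Ph(T,r+s,r,w)=\Ph(T',r+s,r,w)$ for all positive integers $r,s$.
\end{enumerate}
\end{corollary}

\begin{proof}
By definition, $\Ph(T,r+s,r,w)$ is $\csf{T}$ evaluated at $r$ copies of $w$ and $s$ copies of $1$.
As $\csf{T}$ is symmetric and homogeneous of degree $n$, each of (2) and (3) says that $\csf{T}[r,s]=\csf{T'}[r,s]$ for all $r,s\geq1$.
By \eqref{eq:key} and interpolation, this holds if and only if $\pal{T}=\pal{T'}$, which is (1).
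\end{proof}

There are non-isomorphic trees on 11 vertices with equal GDPs \cite[\S2]{AMWZ}.
Evaluations at two-valued points therefore cannot distinguish all trees.

\subsection{Forests and more palettes}

The count in \eqref{eq:key} used only that induced subgraphs of $T$ are forests, and it works for any number of palettes.
Let $F$ be a forest on $n$ vertices, and for $1\leq j\leq m$ take a palette of $r_j$ colors, each of weight $t_j/r_j$.
The corresponding value of $\csf{F}$ is
\[
\sum_{A_1\sqcup\dots\sqcup A_m=V(F)}\ \prod_{j=1}^m t_j^{|A_j|}u_j^{e(A_j)},
\qquad\text{where } u_j=1-\frac1{r_j}.
\]
Interpolating in each $u_j$ shows that $\csf{F}$ linearly determines this sum as a polynomial in $t_1,\dots,t_m,u_1,\dots,u_m$.
For trees, polynomials of this kind are the higher-order generalized degree polynomials of Liu and Tang, who obtained them from the CSF by Hopf-algebraic methods \cite[\S5]{LT}.

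\end{document}
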